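\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\res}{\operatorname*{res}}
\newcommand{\Ge}{\Gamma_e}
\newcommand{\Go}{\Gamma_o}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Ratios of real Dirichlet L-functions]{The Ratios conjecture for real Dirichlet characters and the three lines theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26 (primary), 11M06, 11M32 (secondary)}
\keywords{Dirichlet L-functions, Ratios conjecture, real characters, three lines theorem}

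\begin{abstract}
Assuming the generalized Riemann hypothesis, \v Cech evaluated the average of a ratio of two real Dirichlet L-functions in a range of shifts. His proof uses a functional equation involving Gauss sums of imprimitive characters, and continues a triple Dirichlet series by Bochner's tube theorem.

We give a short proof that needs neither tool, with the same error term and the same uniformity in the shifts. The error term is itself a holomorphic function of the shifts. It can be bounded trivially when their real parts are near $0$, and it equals an absolutely convergent integral when they exceed $1/2$. The three lines theorem covers the range in between.
\end{abstract}

\maketitle

\section{Introduction}

Random matrices have served as a model for L-functions ever since Montgomery's work \cite{Mon} on the pair correlation of zeros. Many predictions of this model can be derived, with their lower-order terms, from the ratios conjectures of Conrey, Farmer and Zirnbauer \cite{CFZ}, which grew out of a conjecture of Farmer \cite{Far} for the zeta function. A number of such derivations are collected in \cite{CoSn}.

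The simplest case for real characters $\chi$ concerns the sum of $L(1/2+\alpha,\chi)/L(1/2+\beta,\chi)$ over conductors of size $X$. Two main terms are predicted, of orders $X$ and $X^{1-\alpha}$. Bui, Florea and Keating \cite{BFK} obtained results of this kind over function fields. Over $\mathbb Q$, the first results are due to \v Cech \cite{Cech}, who assumed the generalized Riemann hypothesis (GRH) and deduced formulas for averages of logarithmic derivatives and for the one-level density. Gao and Zhao carried his method over to Hecke L-functions of $\mathbb Q(i)$ \cite{GZ1} and to twists of modular L-functions \cite{GZ2}. These three proofs over number fields all rest on Gauss sums of imprimitive characters and on the theory of tube domains in several complex variables. Our purpose is to prove \v Cech's two ratios theorems without either.

\smallskip
Let $X\ge1$, let $f$ be a Schwartz function on $\mathbb R$, and let $\M f(s)=\int_0^\infty f(t)t^{s-1}dt$. Put
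\[
\Ge(s)=\frac{\Gamma(\frac{1-s}2)}{\Gamma(\frac s2)},\qquad
\Go(s)=\frac{\Gamma(\frac{2-s}2)}{\Gamma(\frac{1+s}2)},\qquad
\gamma(s)=\pi^{s-1/2}\Ge(s).
\]
The first theorem is \cite[Theorem 1.1]{Cech}. It is the easier of the two, and shows the interpolation argument with little arithmetic. A starred sum is over positive fundamental discriminants $d$, and $\chi^{(d)}=\leg d\cdot$ is the Kronecker symbol.

\begin{theorem}\label{thm:fund}
Assume GRH. For $0<|\re\alpha|<\re\beta<1/2$ and $\epsilon>0$,
\begin{multline*}
\sumstar_{d}\frac{L(\frac12+\alpha,\chi^{(d)})}{L(\frac12+\beta,\chi^{(d)})}f\Big(\frac dX\Big)
=X\M f(1)R_0(\alpha,\beta)+X^{1-\alpha}\M f(1-\alpha)\gamma(\tfrac12+\alpha)R_0(-\alpha,\beta)\\
+O_{\alpha,\beta,f,\epsilon}\big(X^{1-\re(\alpha+\beta)/2+\epsilon}\big),
\end{multline*}
where
\[
R_0(\alpha,\beta)=\frac{\zeta(1+2\alpha)}{2\zeta(2)\zeta(1+\alpha+\beta)}\prod_p\Big(1+\frac{1-p^{\beta-\alpha}}{(p^{1+\alpha+\beta}-1)(p+1)}\Big).
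\]
\end{theorem}

The main theorem concerns the Jacobi symbols $\chi_n=\leg\cdot n$ for all odd $n\ge1$. A subscript $(2)$ means that the Euler factor at $2$ is left out. Define
\begin{align*}
S(\alpha,\beta)&=\sum_{n\text{ odd}}\frac{L_{(2)}(\frac12+\alpha,\chi_n)}{L_{(2)}(\frac12+\beta,\chi_n)}f\Big(\frac nX\Big),\\
R_1(\alpha,\beta)&=\frac{\zeta_{(2)}(1+2\alpha)}{2\zeta_{(2)}(1+\alpha+\beta)}\prod_{p>2}\Big(1+\frac{p^{\alpha-\beta}-1}{p^{1+\alpha-\beta}(p^{1+\alpha+\beta}-1)}\Big),\\
R_2(\alpha,\beta)&=\pi^\alpha\big(\Go(\tfrac12+\alpha)+\Ge(\tfrac12+\alpha)\big)\frac{\zeta(1-2\alpha)P(\frac32-\alpha+\beta)}{\zeta(2)\zeta(1-\alpha+\beta)(6-2^{\alpha-\beta+1})},
\end{align*}
where $P(z)=\prod_p\big(1+(p^{z-1/2}-1)^{-1}(p+1)^{-1}\big)$. Fix $B\ge3/2$ such that
\begin{equation}\label{eq:B}
f^{(j)}(0)=0\quad\text{for all odd } j<B-\tfrac12 .
\end{equation}
Every $B\ge 3/2$ is allowed if $f$ is even, or if it vanishes to infinite order at $0$.

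\begin{theorem}\label{thm:main}
Assume GRH and let $0<\epsilon<1/10$. Suppose that $\re\alpha>0$, $\alpha\ne1/2$ and $\re\beta>\epsilon$, and put
\[
\delta=\min\{\re\alpha,\re\beta,B\},\qquad N=\max\{1-2\delta,\tfrac12-\delta\}.
\]
Let $\theta=1$ if $\re\alpha\le\delta+\frac12-\frac\epsilon5$, and $\theta=0$ otherwise. Then
\begin{multline}\label{eq:main}
S(\alpha,\beta)=X\M f(1)R_1(\alpha,\beta)+\theta X^{1-\alpha}\M f(1-\alpha)R_2(\alpha,\beta)\\
+O\Big(\big(1+|\alpha-\tfrac12|^{-1}\big)(1+|\alpha|)^\epsilon|\beta|^\epsilon X^{N+\epsilon}\Big),
\end{multline}
with an implied constant depending only on $f$, $B$ and $\epsilon$.
\end{theorem}

For $B=3$ we have
\[
N=\max\{1-2\re\alpha,\ 1-2\re\beta,\ \tfrac12-\re\alpha,\ \tfrac12-\re\beta,\ -\tfrac52\},
\]
and Theorem \ref{thm:main} is \cite[Theorem 1.2]{Cech}. Larger values of $B$ remove the barrier $-5/2$. Our statement spells out three points that are left implicit there, and none of them is a loss.
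\begin{enumerate}
\item The factor $1+|\alpha-\frac12|^{-1}$ is necessary. If $X=1$ and $f\ge0$ is a nonzero function supported in $(1,2)$, then $S=0$, while the second main term has a pole at $\alpha=1/2$ for $\beta\neq1/2$. The underlying bound in \cite[\S6.5]{Cech} is likewise stated away from the poles.
\item In \cite{Cech}, the second main term is kept whenever $\re\alpha<1+\re\beta$. If $\theta=0$, then $|X^{1-\alpha}|\le X^{N+\epsilon}$, so that term may be restored wherever its coefficient $\M f(1-\alpha)R_2$ is finite. It may be restored uniformly on any set of shifts where this coefficient is bounded by a constant times the factor multiplying $X^{N+\epsilon}$ in \eqref{eq:main}. Taking $X=1$ shows that the two-term formula is not uniform on any other set. (The coefficient has poles coming from the zeros of $\zeta(1-\alpha+\beta)$.)
\item For $B=3$, condition \eqref{eq:B} says that $f'(0)=0$. Without it one takes $B=3/2$, which gives \v Cech's exponent whenever that exponent is at least $-1$. One cannot then go lower in general, since the pole of $\M f$ at $-1$ contributes a term of order $X^{-1}$.
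\end{enumerate}

Several ingredients of our proof are borrowed. From \cite{Cech} we take the Dirichlet series $A$ of Section \ref{sec:series}, and the plan of dualizing the sum over $n$ and applying GRH to the result. That the squares in the dual sum produce a main term is familiar from Soundararajan's work \cite{Sou}. Passing to square-free parts and twisting by characters modulo $8$ are standard in the theory of multiple Dirichlet series \cite{DGH}, as is the use of convexity to extend estimates (see also \cite{AB}). The simplification comes from interpolating the error term in the shifts, and from the identity \eqref{eq:local}, which leaves only primitive characters to be dualized. No result of \cite{Cech} is used.

\section{Preliminaries}

We assume GRH from now on. The letter $\eta$ denotes a fixed number in $(0,1/100)$, and implied constants may depend on $f$, $B$ and $\eta$. We write
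\[
T=(2+|\alpha|)(2+|\beta|),\qquad \rho(\alpha)=\frac{\alpha-1/2}{\alpha+1}.
\]

We need two classical facts about L-functions. The first is the functional equation \cite[Theorem 4.15]{IK}: for a positive fundamental discriminant $d$, including $d=1$,
\begin{equation}\label{eq:FE}
L(s,\chi^{(d)})=\gamma(s)\,d^{1/2-s}L(1-s,\chi^{(d)}).
\end{equation}
The second is that, for every character $\chi$ modulo $k$ and every fixed $\nu>0$,
\begin{equation}\label{eq:GRH}
\begin{aligned}
\rho(\alpha)L(\tfrac12+\alpha,\chi)&\ll_\nu (k(2+|\alpha|))^\nu &&(\re\alpha\ge0),\\
L(\tfrac12+\beta,\chi)^{-1}&\ll_\nu (k(2+|\beta|))^\nu &&(\re\beta\ge\eta).
\end{aligned}
\end{equation}
See \cite[Theorem 5.19, Corollary 5.20]{IK} for primitive $\chi$; the Euler factors at primes dividing $k$ cost at most $O_\nu(k^\nu)$.

Integration by parts shows that $\M f$ is meromorphic, decays rapidly in vertical strips, and has at most simple poles at the integers $-j\le0$, with residues $f^{(j)}(0)/j!$. The function $\gamma$ has polynomial growth in vertical strips, is holomorphic for $\re s<1$, and vanishes at $0,-2,-4,\dots$. Hence, by \eqref{eq:B},
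\begin{equation}\label{eq:gM}
\gamma(s)\M f(s)\text{ is holomorphic and rapidly decaying in }\tfrac12-B<\re s<1 .
\end{equation}

We use the three lines theorem in the following form.

\begin{lemma}\label{lem:three}
Let $F$ be continuous and of polynomial growth in the strip $u_0\le\re u\le u_1$, and holomorphic in its interior. Suppose that $|F(u)|\le M(1+|u|)^KX^{k_j}$ on $\re u=u_j$ for $j=0,1$. If $k$ is the linear function with $k(u_j)=k_j$, then
\[
F(u)\ll_{K,u_0,u_1} M(1+|u|)^KX^{k(\re u)}
\]
throughout the strip.
\end{lemma}

\begin{proof}
Apply the Phragm\'en--Lindel\"of principle to $F(u)X^{-k(u)}(1+u-u_0)^{-K}$.
\end{proof}

Finally, we put $R_2$ into the shape in which it will arise. For $\re v>1/2$ let
\begin{equation}\label{eq:Q}
Q(v)=\frac1{2\zeta_{(2)}(v)}\prod_{p>2}\frac{(1-p^{-1})(1+p^{-1}-p^{-v})}{1-p^{-v}}
=\frac{4P(v+\frac12)}{\zeta(2)\zeta(v)(6-2^{2-v})}.
\end{equation}
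The two expressions agree because the factor at $p$ equals $(1-p^{-2})\big(1+(p^v-1)^{-1}(p+1)^{-1}\big)$. By \eqref{eq:GRH}, $Q$ is holomorphic, and $Q(v)\ll(2+|v|)^\eta$ for $\re v\ge\frac12+\eta$.

The reflection and duplication formulas give $\gamma(s)=2^s\pi^{s-1}\Gamma(1-s)\sin\frac{\pi s}2$, and the same expression with a cosine for $\pi^{s-1/2}\Go(s)$. Therefore
\[
\pi^\alpha\big(\Go(\tfrac12+\alpha)+\Ge(\tfrac12+\alpha)\big)
=2^{1+\alpha}\pi^{\alpha-1/2}\Gamma(\tfrac12-\alpha)\cos\tfrac{\pi\alpha}2
=4^\alpha\gamma(1-\alpha)\gamma(2\alpha).
\]
Since $\gamma(2\alpha)\zeta(1-2\alpha)=\zeta(2\alpha)$, we obtain
\begin{equation}\label{eq:R2}
R_2(\alpha,\beta)=\gamma(1-\alpha)\,4^{\alpha-1}\zeta(2\alpha)\,Q(1-\alpha+\beta).
\end{equation}

\section{Overview of the proofs}

Move both shifts together, writing $\alpha=\alpha_0+u$ and $\beta=\beta_0+u$ with $\re\alpha_0,\re\beta_0\ge0$. The sum $S$ converges rapidly and the main terms are explicit. So the error term $E$ in \eqref{eq:main} is holomorphic in $u$ for $\re u>0$, apart from the pole at $\alpha=1/2$, without any need for analytic continuation.

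Near $\re u=0$, the bounds \eqref{eq:GRH} give $E\ll X^{1+\epsilon}$. For $\re u>1/2$ we express $E$ as an absolutely convergent integral of size $X^{1/2-\re u+\epsilon}$. This expression is derived for $u>5/4$, where every rearrangement is justified by absolute convergence, and it persists by the identity theorem. The exponent of $X$ is thus essentially $1$ at $\re u=0$ and $0$ at $\re u=1/2$, and Lemma \ref{lem:three} gives $1-2\re u$ in between. This is Theorem \ref{thm:main}, and the details occupy Sections \ref{sec:series} and \ref{sec:main}.

For fundamental discriminants, the exponent at $\re u=1/2$ is $1/2$, which gives $1-\re u$ in between. A second interpolation, in $\alpha$ alone, then proves Theorem \ref{thm:fund}. This is done in Section \ref{sec:fund}, which is not needed afterwards.

\section{Proof of Theorem \ref{thm:fund}}\label{sec:fund}

Let $b\in(0,1/2)$ be the real part of the given $\beta$, and take $\eta<\min\{b,\epsilon/2\}$. In this section only, implied constants may depend on $b$ and grow polynomially with the complex parameters, as Lemma \ref{lem:three} permits. For $0\le\re\tau\le1$ put
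\[
\Delta(\alpha,\beta,\tau)=\sumstar_d\frac{L(\frac12+\alpha,\chi^{(d)})}{L(\frac12+\beta,\chi^{(d)})}\Big(\frac dX\Big)^\tau f\Big(\frac dX\Big)-X\M f(1+\tau)R_0(\alpha,\beta).
\]

Fix $\ell\ge1$ and consider the character $\phi=\leg\cdot\ell$. Each $d$ is $k$, $4k$ or $8k$ with $k$ odd and square-free, where $k\equiv1\pmod 4$ in the first case and $k\equiv3\pmod4$ in the second. With $G(s,\phi)=L_{(2)}(s,\phi)/L_{(2)}(2s,\phi^2)$, it follows as in \cite{Cech} that
\[
\sumstar_d\frac{\phi(d)}{d^s}=\Big(\frac12+\frac{\phi(4)}{2\cdot4^s}+\frac{\phi(8)}{8^s}\Big)G(s,\phi)+\Big(\frac12-\frac{\phi(4)}{2\cdot4^s}\Big)G(s,\phi\chi^{(-4)}).
\]
In $\re s>1/2$ this has a pole only when $\ell$ is a square, at $s=1$, with residue $\frac1{2\zeta(2)}\prod_{p\mid\ell}\frac p{p+1}$. Mellin inversion, a shift to $\re s=\frac12+\eta$ and \eqref{eq:GRH} give
\[
\sumstar_d\chi^{(d)}(\ell)\Big(\frac dX\Big)^\tau f\Big(\frac dX\Big)=\mathbf 1_{\ell=\square}\,\frac{X\M f(1+\tau)}{2\zeta(2)}\prod_{p\mid \ell}\frac p{p+1}+O(\ell^{\eta/2}X^{1/2+\eta}).
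\]
If $\re\alpha=\re\beta=\frac12+\eta$, we may put $\ell=mk$, multiply by $\mu(k)m^{-1/2-\alpha}k^{-1/2-\beta}$ and sum over $m$ and $k$. The squares contribute
\[
\frac{X\M f(1+\tau)}{2\zeta(2)}\prod_p\Big(1+\frac p{p+1}\cdot\frac{p^{-1-2\alpha}-p^{-1-\alpha-\beta}}{1-p^{-1-2\alpha}}\Big)=X\M f(1+\tau)R_0(\alpha,\beta),
\]
so $\Delta\ll X^{1/2+\eta}$ in this case. On the other hand, \eqref{eq:GRH} gives $\rho(\alpha)\Delta\ll X^{1+\eta}$ whenever $\re\alpha=\re\beta\ge\eta$. Applying Lemma \ref{lem:three} to $u\mapsto\rho(\alpha+u)\Delta(\alpha+u,\beta+u,\tau)$, we find that
\begin{equation}\label{eq:Delta}
\Delta(\alpha,\beta,\tau)\ll X^{1-b+2\eta}\qquad(\re\alpha=\re\beta=b).
\end{equation}

Now fix $\beta$, and let $E_0(\alpha)$ be the error term in Theorem \ref{thm:fund}. Then $\alpha E_0(\alpha)$ is holomorphic and of polynomial growth for $|\re\alpha|\le b$. On the line $\re\alpha=b$, the second main term is $O(X^{1-b})$, so $E_0\ll X^{1-b+2\eta}$ by \eqref{eq:Delta} with $\tau=0$. On the line $\re\alpha=-b$, \eqref{eq:FE} and \eqref{eq:Delta} give
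\[
E_0(\alpha)=\gamma(\tfrac12+\alpha)X^{-\alpha}\Delta(-\alpha,\beta,-\alpha)-X\M f(1)R_0(\alpha,\beta)\ll X^{1+2\eta}.
\]
Lemma \ref{lem:three} yields $\alpha E_0(\alpha)\ll X^{1-(\re\alpha+b)/2+2\eta}$, which proves the theorem. \qed

\section{The Dirichlet series for all characters}\label{sec:series}

From here on, $d,e,m,n,q$ run over odd positive integers and $p$ over odd primes. We abbreviate
\[
w=\tfrac12+\alpha,\qquad z=\tfrac12+\beta,\qquad x=p^{-w},\qquad y=p^{-z}.
\]
In Sections \ref{sub:sqfree}--\ref{sub:FE} we assume that $\re\alpha,\re\beta\ge5/4$, and we study
\[
A(s)=\sum_n\frac{L_{(2)}(w,\chi_n)}{L_{(2)}(z,\chi_n)}\,n^{-s}\qquad(\re s>1).
\]

\subsection{Reduction to primitive characters}\label{sub:sqfree}
Let $\lambda$ be the multiplicative function supported on odd square-free integers with
\[
\lambda(p)=\frac{x-y}{1-xy},\qquad\text{and let}\qquad Z=\frac{\zeta_{(2)}(2w)}{\zeta_{(2)}(w+z)}=\prod_p\frac{1-xy}{1-x^2}.
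\]
Checking the cases $\chi_n(p)=\pm1$ and $\chi_n(p)=0$, we see that
\begin{equation}\label{eq:local}
\frac{1-\chi_n(p)y}{1-\chi_n(p)x}=\frac{1-xy}{1-x^2}\,\big(1-\mathbf 1_{p\mid n}\,x\lambda(p)\big)\big(1+\chi_n(p)\lambda(p)\big).
\end{equation}
The product over $p$ of \eqref{eq:local} reads
\[
\frac{L_{(2)}(w,\chi_n)}{L_{(2)}(z,\chi_n)}=Z\sum_{e\mid n}\frac{\mu(e)\lambda(e)}{e^w}\sum_d\lambda(d)\chi_n(d).
\]
Replacing $n$ by $en$, we obtain
\begin{equation}\label{eq:A}
A(s)=Z\sum_{e}\frac{\mu(e)\lambda(e)}{e^{s+w}}\sum_d\lambda(d)\chi_e(d)L_d(s),\qquad L_d(s)=\sum_n\frac{\chi_n(d)}{n^s}.
\end{equation}
Only square-free $d$ occur here. For these, $L_d(s)$ is $L_{(2)}(s,\chi^{(d)})$ if $d\equiv1\pmod4$, and $L(s,\chi^{(4d)})$ if $d\equiv3\pmod4$.

\subsection{The pole at $s=1$}\label{sub:pole}
We have $|\lambda(p)|\le3p^{-7/4}$. For $d>1$ and $-1/8\le\re s\le2$, the convexity bound from \eqref{eq:FE} and Lemma \ref{lem:three} gives $L_d(s)\ll(d(1+|s|))^{5/8}$. Hence \eqref{eq:A} converges absolutely in this strip and continues $A$ to it, with polynomial growth. We have $A(0)=0$, because every $L_d$ vanishes at $0$. The only pole comes from $L_1=\zeta_{(2)}$, and
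\begin{equation}\label{eq:R1}
\res_{s=1}A(s)=\frac Z2\prod_p\Big(1-\frac{x\lambda(p)}p\Big)=R_1(\alpha,\beta).
\end{equation}

\subsection{The functional equation in $s$}\label{sub:FE}
By \eqref{eq:FE}, $L_d(s)=\gamma(s)\kappa_d(s)d^{1/2-s}L_d(1-s)$, where $\kappa_d(s)$ equals
\[
\frac{1-2^{-s}}{1-2^{s-1}},\qquad 2^{1-2s},\qquad\frac{1+2^{-s}}{1+2^{s-1}},\qquad 2^{1-2s}
\]
for $d\equiv1,3,5,7\pmod8$, respectively. Write $\kappa_d(s)=\sum_\psi\widehat\kappa(s,\psi)\psi(d)$, where $\psi$ runs over the characters modulo $8$. The coefficients are holomorphic for $\re s<1$ and bounded for $-B\le\re s\le0$. The coefficient of the principal character $\psi_0$ is the mean of the four values above:
\begin{equation}\label{eq:mean}
\widehat\kappa(s,\psi_0)=\frac14\Big(\frac1{1-4^{s-1}}+4^{1-s}\Big)=\frac{4^{-s}}{1-4^{s-1}}.
\end{equation}
On the line $\re s=-1/8$, we insert $L_d(1-s)=\sum_q\chi_q(d)q^{s-1}$ into \eqref{eq:A} and put $m=eq$. All sums converge absolutely, and we get $A(s)=\gamma(s)C(s,\alpha,\beta)$ with
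\begin{equation}\label{eq:C}
C(s,\alpha,\beta)=Z\sum_{\psi}\widehat\kappa(s,\psi)\sum_mh(m)D(\chi_m\psi),
\end{equation}
where
\[
h(m)=\sum_{eq=m}\frac{\mu(e)\lambda(e)}{e^{s+w}}\,q^{s-1},\qquad
D(\chi)=\prod_p\big(1+\chi(p)\lambda(p)p^{1/2-s}\big).
\]

\subsection{The dual series and its pole at $s=1-\alpha$}
We now let the shifts vary as well. Let $\Omega$ be the region
\[
\re s<0,\qquad\re(s+\alpha)>\tfrac12,\qquad\re(s+\beta)>\tfrac12 .
\]

\begin{lemma}\label{lem:C}
\begin{enumerate}
\item[(i)] The function $(s+\alpha-1)C(s,\alpha,\beta)$ extends holomorphically to $\Omega$. If $-B\le\re s\le-\eta$, $\re(s+\alpha)\ge\frac12+\eta$, $\re(s+\beta)\ge\frac12+\eta$ and $|s+\alpha-1|\ge\eta$, then
\[
C(s,\alpha,\beta)\ll\big(T(1+|s|)\big)^\eta.
\]
\item[(ii)] If $\re\alpha,\re\beta>1$ and $\re(\alpha-\beta)<1/2$, then
\[
\res_{s=1-\alpha}C(s,\alpha,\beta)=4^{\alpha-1}\zeta(2\alpha)Q(1-\alpha+\beta).
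\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assume the stated inequalities on the real parts. Then $|x|,|y|\le1/p$, so that $Z\ll1$ and $|\lambda(e)|\le1$. Consequently
\begin{equation}\label{eq:h}
\sum_m|h(m)|m^{\eta/2}\le\zeta(1+\eta/2)^2 .
\end{equation}
Moreover $\lambda(p)p^{1/2-s}=p^{-s-\alpha}-p^{-s-\beta}+O(p^{-2})$. For a character $\chi$ modulo $8m$, we therefore have
\begin{equation}\label{eq:D}
D(\chi)=\frac{L(s+\alpha,\chi)}{L(s+\beta,\chi)}\prod_p\big(1+O(p^{-1-2\eta})\big),
\end{equation}
and the last product is holomorphic and bounded. By \eqref{eq:GRH},
\[
\rho(s+\alpha-\tfrac12)D(\chi)\ll\big(mT(1+|s|)\big)^{\eta/2}.
\]
Inserting this and \eqref{eq:h} into \eqref{eq:C} proves the bound. Since $\eta$ and $B$ can be chosen freely in this argument, the series for $(s+\alpha-1)C$ converges locally uniformly in $\Omega$.

(ii) By \eqref{eq:D}, only principal characters $\chi_m\psi$ contribute to the pole. These have $\psi=\psi_0$ and $m=\square$. As $h$ is multiplicative, for $s<0$ close to $0$ we have
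\[
\sum_{m=\square}h(m)D(\chi_m\psi_0)=\prod_pF_p(s),\qquad F_p(s)=1+\lambda(p)p^{1/2-s}+\sum_{j\ge1}h(p^{2j}).
\]
We write this as
\begin{equation}\label{eq:squares}
\frac{\zeta_{(2)}(s+\alpha)}{\zeta_{(2)}(s+\beta)}\prod_p\frac{1-p^{-s-\alpha}}{1-p^{-s-\beta}}F_p(s),
\end{equation}
where the product converges absolutely and locally uniformly in $\Omega$ by \eqref{eq:h} and \eqref{eq:D}.

For $j\ge1$ we have $h(p^{2j})=p^{2j(s-1)}(1-x\lambda(p)p^{1-2s})$. At $s=1-\alpha$ we have $p^{1/2-s}=1/(px)$ and $p^{2s-2}=px^2=p^{-2\alpha}$. Summing the geometric series gives
\[
(1-px^2)F_p(1-\alpha)=1+\lambda(p)\Big(\frac{1-x^2}{px}-x\Big).
\]
Multiply by $(1-xy)/(1-x^2)$ and use $1-xy-x(x-y)=1-x^2$. With $v=1-\alpha+\beta$, the result is
\[
(1-p^{-2\alpha})\,\frac{1-xy}{1-x^2}\,F_p(1-\alpha)=1+\frac{x-y}{px}=1+p^{-1}-p^{-v}.
\]
Thus $Z$ times the residue of \eqref{eq:squares} equals $\zeta_{(2)}(2\alpha)Q(v)$, by \eqref{eq:Q}. It remains to multiply by $\widehat\kappa(1-\alpha,\psi_0)$, which is $4^{\alpha-1}/(1-2^{-2\alpha})$ by \eqref{eq:mean}.
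\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Put $\eta=\epsilon/10$. For the given shifts, let $\alpha_0=\alpha-\delta$ and $\beta_0=\beta-\delta$; these have non-negative real parts. By definition, $\theta=1$ exactly when $\re\alpha_0\le\frac12-2\eta$. Set
\[
c=\tfrac12+\eta\ \text{ if }\theta=1,\qquad c=\tfrac12+3\eta\ \text{ if }\theta=0 .
\]
Then the point $1-\alpha_0$ is at distance at least $\eta$ from the line $\re s=c$, and lies to its right exactly when $\theta=1$.

We keep $\alpha_0,\beta_0,\theta,c$ fixed, and now let $\alpha=\alpha_0+u$ and $\beta=\beta_0+u$ vary with $u$. Define
\[
E(u)=S(\alpha,\beta)-X\M f(1)R_1(\alpha,\beta)-\theta X^{1-\alpha}\M f(1-\alpha)R_2(\alpha,\beta).
\]
The quantity to be estimated is $E(\delta)$. Implied constants below do not depend on $\alpha_0$ or $\beta_0$.

\begin{lemma}\label{lem:trivial}
For $\eta\le\re u\le B$, the function $\rho(\alpha)E(u)$ is holomorphic and $\ll T^\eta X^{1+\eta}$.
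\end{lemma}

\begin{proof}
For $\rho(\alpha)S$ this follows from \eqref{eq:GRH}. The function $R_1$ is holomorphic and bounded, since the Euler products in \eqref{eq:R1} converge absolutely and uniformly. If $\theta=1$, then $\eta\le\re\alpha\le B+\frac12-2\eta$. By \eqref{eq:gM}, the function $\rho(\alpha)\zeta(2\alpha)\gamma(1-\alpha)\M f(1-\alpha)$ is then holomorphic and bounded. Also $\re(1-\alpha+\beta)\ge\frac12+2\eta$, so $Q(1-\alpha+\beta)\ll T^\eta$. Now use \eqref{eq:R2}.
\end{proof}

\begin{prop}\label{prop:exact}
For $c+\eta\le\re u\le B$ we have
\begin{equation}\label{eq:exact}
E(u)=\frac1{2\pi i}\int_{(c)}\gamma(s-u)\M f(s-u)\,C(s-u,\alpha_0+u,\beta_0+u)\,X^{s-u}\,ds\ll T^\eta X^{c-\re u}.
\end{equation}
\end{prop}

\begin{proof}
On the line of integration, $\frac12-B+\eta\le\re(s-u)\le-\eta$, while $(s-u)+\alpha=s+\alpha_0$ and $(s-u)+\beta=s+\beta_0$. So \eqref{eq:gM} and Lemma \ref{lem:C}(i) apply. They give the stated bound for the integral, and show that it is continuous in the strip and holomorphic in its interior. The same is true of $E(u)$ by Lemma \ref{lem:trivial}, as $\re\alpha>1/2$. By the identity theorem, it suffices to prove the equality for real $u\in(5/4,3/2)$.

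For such $u$, Mellin inversion gives
\[
S(\alpha,\beta)=\frac1{2\pi i}\int_{(2)}A(s)\M f(s)X^s\,ds .
\]
Move the line to $\re s=-1/8$. By Section \ref{sub:pole}, the only residue is $X\M f(1)R_1$, since $A(0)=0$ cancels a possible pole of $\M f$ at $0$. On the new line, replace $A$ by $\gamma C$, and move on to $\re s=c-u$ using \eqref{eq:gM} and Lemma \ref{lem:C}(i). The point $s=1-\alpha=1-\alpha_0-u$ has real part below $-1/4$, so it is crossed exactly when $\theta=1$. In that case the residue is $X^{1-\alpha}\M f(1-\alpha)R_2$, by Lemma \ref{lem:C}(ii) and \eqref{eq:R2}. The remaining integral therefore equals $E(u)$, and replacing $s$ by $s-u$ gives \eqref{eq:exact}.
\end{proof}

We finish by considering three ranges of $\delta$.

\smallskip\noindent
\emph{The case $\delta\ge c+\eta$.} Proposition \ref{prop:exact} gives $E(\delta)\ll T^\eta X^{1/2-\delta+3\eta}$, as required.

\smallskip\noindent
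\emph{The case $\eta\le\delta<c+\eta$.} Let $T_0=(2+|\alpha_0|)(2+|\beta_0|)$, so that $T^\eta\ll T_0^\eta(1+|u|)$. Apply Lemma \ref{lem:three} to $\rho(\alpha_0+u)E(u)$ in the strip $\eta\le\re u\le c+\eta$, with $K=1$ and $M\ll T_0^\eta$. We may take $k_0=1+\eta$ by Lemma \ref{lem:trivial}, and $k_1=0$ by Proposition \ref{prop:exact}. Since $(1+\eta)/c\le2$, we obtain
\[
\rho(\alpha_0+\delta)E(\delta)\ll T_0^\eta X^{2(c+\eta-\delta)}\le T_0^\eta X^{1-2\delta+8\eta}.
\]
At $u=\delta$ we have $T_0\ll T$ and $1/\rho(\alpha)\ll1+|\alpha-\frac12|^{-1}$, so \eqref{eq:main} follows.

\smallskip\noindent
\emph{The case $\delta<\eta$.} We return to the given shifts. Here $\delta=\re\alpha$, $\theta=1$ and $N+\epsilon>1+\eta$. By \eqref{eq:GRH}, $S\ll T^\eta X^{1+\eta}$, so it is enough to prove the same bound for the sum of the two main terms. By \eqref{eq:R1}, \eqref{eq:R2} and \eqref{eq:GRH}, each of them satisfies it when $0\le\re\alpha\le\eta$ and $|\alpha|\ge\eta$, and also on the whole circle $|\alpha|=\eta$.

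Inside this circle, their only singularities are simple poles at $\alpha=0$. At that point $x^2=1/p$ and $xy=p^{-1-\beta}$, so the product in \eqref{eq:R1} coincides with the product in \eqref{eq:Q} for $v=1+\beta$. As $\alpha\to0$, we have $\zeta_{(2)}(1+2\alpha)\sim1/(4\alpha)$, $\gamma(1-\alpha)\sim2/\alpha$ and $\zeta(2\alpha)\to-1/2$. Hence
\[
\res_{\alpha=0}R_1=\tfrac14Q(1+\beta)=-\res_{\alpha=0}R_2 .
\]
The sum of the main terms is therefore holomorphic for $|\alpha|\le\eta$, and the maximum principle gives the bound there too. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
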